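# A Paley–Wiener theorem for all radii on compact symmetric spaces and for Heckman–Opdam polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ólafsson and Schlichtkrull proved a Paley–Wiener theorem for $K$-invariant functions of small support on a compact symmetric space, and expected it to hold up to the injectivity radius. We prove this and show that the radius is optimal. We also show that the description of the range of the transform holds for every radius, and that only uniqueness of the holomorphic extension is lost. The results follow from a theorem for non-symmetric Heckman–Opdam expansions with arbitrary multiplicities $k\ge0$ and arbitrary invariant convex bodies.

## 1. Introduction

Let $M=U/K$ be a Riemannian symmetric space of compact type, not necessarily simply connected. Let $o$ be its base point, $\mathfrak a$ a Cartan subspace and $W$ the Weyl group. We regard $\rho$ and the set $\Lambda^+$ of spherical highest weights as lying in $\mathfrak a$, by dividing by $i$. The spherical transform is $\tilde f(\mu)=\int_M f\,\overline{\psi_\mu}$, for $\mu\in\Lambda^+$.

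Let $C_r^\infty(M)^K$ be the space of smooth $K$-invariant functions supported in the closed ball of radius $r$ about $o$. Let $\mathrm{PW}_r$ be the space of $W$-invariant entire functions on $\mathfrak a_{\mathbb C}$ with
$$|\varphi(\lambda)|\le c_N(1+|\lambda|)^{-N}e^{r|\operatorname{Im}\lambda|}\quad\text{for all }N.$$
Say that $\varphi$ *interpolates* $f$ if $\varphi(\mu+\rho)=\tilde f(\mu)$ on $\Lambda^+$. Consider three statements.

- **(i)** Every $f\in C_r^\infty(M)^K$ is interpolated by some $\varphi\in \mathrm{PW}_r$.
- **(ii)** Every $\varphi\in \mathrm{PW}_r$ interpolates a unique $f\in C^\infty_r(M)^K$.
- **(iii)** Elements of $\mathrm{PW}_r$ are determined by their values on $\rho+\Lambda^+$.

### Previous results

The main theorem of [OS1] says that (i)–(iii) hold for sufficiently small $r$. Remark 4.3 there states the expectation that they hold for all $r$ below the injectivity radius $\operatorname{inj}(M)$.

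Earlier work covers rank one (Beurling and Koornwinder [Ko]), compact groups (Gonzalez [Go]), even multiplicities [BOP1] and complex Grassmannians [Ca]. The support theorems in [Ko] and [Go] reach the injectivity radius.

Later work extends the small-radius theorem to $K$-finite functions [OS2], distributions [OS3] and line bundles [HO]. Ho and Ólafsson [HO] also double the domain of Opdam's estimate for hypergeometric functions. That is the estimate needed for (i) when $r<\operatorname{inj}(M)$, so we claim no novelty for that case of (i).

For root systems not coming from symmetric spaces, the best higher-rank result we know is [BOP2]. It requires a reduced root system, integer $k$, invariant functions and small balls. The introduction of [OS1] notes that its method does not extend to this setting.

### New results

Call a smooth function *flat* on a set if it vanishes to infinite order at each point of the set. Let $\mathcal E$ be the set of values of $d(o,\cdot)$ at its local maxima on $M$.

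**Theorem A.** For **every** $r>0$, the functions interpolated by elements of $\mathrm{PW}_r$ are exactly the $f\in C^\infty(M)^K$ that are flat on $\{x:d(o,x)\ge r\}$. Moreover:

- (i) holds if and only if $r\notin\mathcal E$;
- (ii) holds for all $r$;
- (iii) holds if and only if $r\le\operatorname{inj}(M)$.

The set $\mathcal E$ is finite and lies in $[\operatorname{inj}(M),\infty)$. It contains $\operatorname{inj}(M)$ exactly when $M$ has rank one. Thus (i)–(iii) hold together if and only if $r<\operatorname{inj}(M)$, or $r=\operatorname{inj}(M)$ and $\operatorname{rank}M\ge2$.

Theorem A follows from Theorem B below, which removes all four restrictions of [BOP2]. Theorem C treats distributions and gives the optimal radius in the Paley–Wiener theorem of [OS3]. We do not treat the $K$-finite and line bundle variants.

## 2. The theorem for root systems

Let $R$ be a crystallographic root system, possibly non-reduced, spanning a Euclidean space $\mathfrak a$ of dimension $n$. Write $\lambda\cdot x$ for the inner product and its bilinear extension. Fix positive roots $R_+$, with open chamber $\mathfrak a_+$, and a $W$-invariant function $k:R\to[0,\infty)$. Put
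$$\rho=\tfrac12\sum_{\alpha>0}k_\alpha\alpha,\qquad \delta(x)=\prod_{\alpha>0}\Big|\sin\frac{\alpha\cdot x}2\Big|^{2k_\alpha},\qquad V=\{x:|\alpha\cdot x|<2\pi\ \ \forall\alpha\in R\}.$$

Let $\Gamma_0$ be $2\pi$ times the coroot lattice, and fix a lattice $\Gamma$ with
$$\Gamma_0\subset\Gamma\subset\{x:\alpha\cdot x\in2\pi\mathbb Z\ \ \forall\alpha\in R\}.\tag{1}$$
Such a lattice is $W$-stable. Let $p:\mathfrak a\to T=\mathfrak a/\Gamma$ be the projection. Put
$$\Lambda=\{\mu:\mu\cdot\Gamma\subset2\pi\mathbb Z\},\qquad\Lambda^+=\Lambda\cap\overline{\mathfrak a_+},\qquad\langle f,g\rangle=\int_Tf\bar g\,\delta\,dx,$$
where $dx$ is Lebesgue measure.

Let $E_\mu$ ($\mu\in\Lambda$) and $P_\mu$ ($\mu\in\Lambda^+$) be the non-symmetric and symmetric Heckman–Opdam polynomials on $T$, normalized to equal $1$ at $0$. Put
$$\hat f(\mu)=\langle f,E_\mu\rangle,\qquad\tilde\mu=\mu+\tfrac12\sum_{\alpha>0}k_\alpha\,\epsilon(\mu\cdot\alpha)\,\alpha,$$
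where $\epsilon(t)=1$ for $t>0$ and $\epsilon(t)=-1$ otherwise. For a distribution $u$ we set $\langle u,g\rangle=u(\bar g)$, and we identify a function $f$ with $f\delta\,dx$. An entire function $\varphi$ *interpolates* $u$ if $\varphi(\tilde\mu)=\hat u(\mu)$ for all $\mu\in\Lambda$.

For a nonempty compact convex set $A$, let $h_A(\xi)=\max_{x\in A}\xi\cdot x$. Let $\mathrm{PW}_A$ be the Fréchet space of entire functions with
$$|\varphi(\lambda)|\le c_N(1+|\lambda|)^{-N}e^{h_A(\operatorname{Im}\lambda)}$$
for all $N\in\mathbb Z$. Let $\mathrm{PW}^*_A$ be the space where this holds for some $N\in\mathbb Z$. By the Paley–Wiener–Schwartz theorem [Hö, Thm. 7.3.1], these are the Euclidean transforms $\int g(y)e^{-i\lambda\cdot y}dy$ of smooth functions and of distributions supported in $A$, respectively.

A *body* is a $W$-invariant compact convex set $C$ with nonempty interior $C^\circ$. Averaging over $W$ shows that $0\in C^\circ$. Put
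$$\mathcal D_C=\{f\in C^\infty(T): f\text{ is flat on }T\setminus p(C^\circ)\}.$$
If $p$ is injective on $C$, this is the space of smooth functions supported in $p(C)$.

**Theorem B.** Let $k\ge0$ and let $C$ be any body.

1. There is a continuous linear map $\mathcal D_C\to \mathrm{PW}_C$ sending each $f$ to an interpolant of $f$. The interpolant is $W$-invariant if $f$ is.
2. Every $\varphi\in \mathrm{PW}_C$ interpolates a unique $f\in\mathcal D_C$. The map $\varphi\mapsto f$ is continuous, and $f$ is $W$-invariant if $\varphi$ is.
3. If $p$ is injective on $C^\circ$, these two maps are mutually inverse. Otherwise some nonzero $W$-invariant $\varphi\in \mathrm{PW}_C$ vanishes at every $\tilde\mu$.

**Theorem C.** Let $A$ be nonempty, compact, convex and $W$-invariant, and let $B$ be the closed unit ball. A distribution on $T$ is supported in $p(A)$ if and only if it has an interpolant in $\mathrm{PW}^*_{A+\varepsilon B}$ for every $\varepsilon>0$. If $p$ is injective on $A$, interpolation is a bijection between $\mathrm{PW}^*_A$ and the distributions supported in $p(A)$, and $W$-invariant elements correspond.

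### Quoted facts

Write $s_\alpha f=f\circ s_\alpha$. For $\xi\in\mathfrak a$ the Cherednik operator is
$$\begin{aligned}D_\xi&=-i\partial_\xi+\sum_{\alpha>0}k_\alpha(\alpha\cdot\xi)\frac{1}{1-e^{-i\alpha\cdot x}}(1-s_\alpha)-\rho\cdot\xi\\&=-i\partial_\xi-\frac i2\sum_{\alpha>0}k_\alpha(\alpha\cdot\xi)\cot\frac{\alpha\cdot x}2\,(1-s_\alpha)-\frac12\sum_{\alpha>0}k_\alpha(\alpha\cdot\xi)s_\alpha.\end{aligned}\tag{2}$$

Facts (F1) and (F2) are in [Op, §2] and [LR, §§2–3]. Fact (F3) is in [Op, §3], in particular Theorem 3.15.

**(F1)** $D_\xi$ maps $C^{N+1}(T)$ continuously to $C^N(T)$ and is symmetric for $\langle\,,\rangle$.

**(F2)** The $E_\mu$ form an orthogonal basis of $L^2(T,\delta)$, and the $P_\mu$ are mutually orthogonal. We have $D_\xi E_\mu=(\tilde\mu\cdot\xi)E_\mu$. If $\mu_+$ is the dominant element of $W\mu$, then $\tilde\mu\in W(\mu_++\rho)$, and the $W$-average of $E_\mu$ is $P_{\mu_+}$. The numbers $\langle E_\mu,E_\mu\rangle^{-1}$ and $\|E_\mu\|_{C^N}$ grow at most polynomially in $\mu$.

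**(F3)** There is a holomorphic function $G_\lambda(x)$, defined for $\lambda\in\mathfrak a_{\mathbb C}$ and $x$ in a fixed neighbourhood of $0$, such that
$$G_\lambda(0)=1,\qquad D_\xi G_\lambda=(\lambda\cdot\xi)G_\lambda,\qquad G_{\tilde\mu}=E_\mu.$$
The function $\sum_wG_\lambda(wx)$ is $W$-invariant in $\lambda$.

The sources take $\Gamma=\Gamma_0$. The facts pass to general $\Gamma$ because the frequencies of $E_\mu$ lie in $\mu+\mathbb ZR$.

By (F1) and (F2), $f\mapsto\hat f$ is a topological isomorphism of $C^\infty(T)$ onto the rapidly decreasing sequences. Distributions correspond to sequences of polynomial growth. For a function $m$ of polynomial growth on $\mathfrak a$, let $m(D)$ be the operator that multiplies $\hat u(\mu)$ by $m(\tilde\mu)$. There is an $N_0$ such that
$$\|m(D)f\|_\infty\le c_N\,\sup_{\lambda\in\mathfrak a}\frac{|m(\lambda)|}{(1+|\lambda|)^N}\;\|f\|_{C^{N+N_0}}\qquad(N\ge0).\tag{3}$$

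A distribution $u$ is $W$-invariant if and only if $\hat u$ is constant on $W$-orbits. Indeed, the $W$-average of $u$ has coefficients $\langle u,P_{\mu_+}\rangle$. By (F2), $P_{\mu_+}$ is a combination of the $E_\nu$ with $\nu\in W\mu$, and evaluation at $0$ shows that the coefficients sum to $1$. Both implications follow. In particular, $m(D)$ preserves $W$-invariance when $m$ is $W$-invariant.

## 3. Finite propagation and Theorem B(2)

We use finite propagation speed in the manner of Cheeger, Gromov and Taylor [CGT], applied to the first-order operators $D_\xi$.

**Lemma 1.** Let $A$ be as in Theorem C and let $m\in \mathrm{PW}_A^*$. If a distribution $u$ is supported in a nonempty closed $W$-invariant set $S\subset T$, then $m(D)u$ is supported in $S+p(A)$.

*Proof.* First let $u=f$ be smooth. For $y\in\mathfrak a$, let $\tau_y$ be the operator with multiplier $e^{-i\lambda\cdot y}$, and put $Y=\operatorname{conv}(Wy)$. The function $v(t)=\tau_{ty}f$ satisfies $\partial_tv=-iD_yv$.

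Let $\omega(t,x)$ be real, smooth and $W$-invariant in $x$. By (2), $D_y(\omega v)=\omega D_yv-i(\partial_y\omega)v$. The symmetry of $D_y$ therefore gives
$$\frac d{dt}\langle\omega v,v\rangle=\langle(\partial_t\omega+\partial_y\omega)v,v\rangle.\tag{4}$$

For $t\ge0$ put $\omega_0(t,x)=\operatorname{dist}(x,S+p(tY))$. This function is Lipschitz and $W$-invariant. Since $tY+sy\subset(t+s)Y$, it satisfies
$$\omega_0(t+s,x+sy)\le\omega_0(t,x)\qquad(s\ge0).$$
Average $\omega_0(t+t',x+x')$ against a smooth probability density that is radial in $x'$ and supported in $0<t'<\varepsilon$, $|x'|<\varepsilon$. The result is a smooth $W$-invariant $\omega$ with $\partial_t\omega+\partial_y\omega\le0$. Integrate (4) over $[0,1]$ and let $\varepsilon\to0$. We get
$$\langle\omega_0(1,\cdot)\,\tau_yf,\tau_yf\rangle\le\langle\omega_0(0,\cdot)f,f\rangle=0.$$
Since $\delta>0$ almost everywhere, $\tau_yf$ is supported in $S+p(Y)$.

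Now let $g$ be the distribution supported in $A$ with Euclidean transform $m$. The series for $\tau_yf(x)$ converges in $C^\infty(\mathfrak a\times T)$. Hence $m(D)f(x)$ is the value of $g$ on the function $y\mapsto\tau_yf(x)$. If $x\notin S+p(A)$, this function vanishes on $A+\varepsilon B$ for small $\varepsilon$. So $m(D)f(x)=0$.

For general $u$, take a test function $f$ with support disjoint from $S+p(A)$. Then $\langle m(D)u,f\rangle=\langle u,m^*(D)f\rangle$, where $m^*(\lambda)=\overline{m(\bar\lambda)}$ lies in $\mathrm{PW}^*_{-A}$. By the smooth case, $m^*(D)f$ is supported in $W\operatorname{supp}f-p(A)$. This set is disjoint from $S$, so the pairing vanishes. ∎

**Proof of Theorem B(2).** Let $\varphi\in \mathrm{PW}_C$. The sequence $\varphi(\tilde\mu)$ is rapidly decreasing, so $\varphi$ interpolates a unique smooth $f$. This $f$ depends continuously on $\varphi$ and is invariant if $\varphi$ is.

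For $\frac12\le s<1$, put $\varphi_s(\lambda)=\varphi(s\lambda)\in \mathrm{PW}_{sC}$, and let $f^{(s)}$ be the function it interpolates. The Dirac mass $u_0$ at $0$ has $\hat u_0\equiv1$, so $f^{(s)}=\varphi_s(D)u_0$. By Lemma 1,
$$\operatorname{supp}f^{(s)}\subset p(sC)\subset p(C^\circ).$$
The $\varphi_s$ decrease rapidly on $\mathfrak a$, uniformly in $s$, and converge pointwise to $\varphi$. Hence $f^{(s)}\to f$ in $C^\infty(T)$ as $s\to1$, and $f\in\mathcal D_C$. ∎

## 4. A kernel bound up to the boundary of $V$

The next lemma uses Opdam's differential inequality [Op, Prop. 6.1]; compare [HO]. What we add is that the weight $\delta$ absorbs the blow-up at $\partial V$. We write $s^\pm=\max(\pm s,0)$.

**Lemma 2.** $G_\lambda(x)$ extends to a real analytic function on $\mathfrak a_{\mathbb C}\times V$ that is entire in $\lambda$. There is a constant $c$ such that
$$\delta(x)\,|G_\lambda(x)|\le c\,\exp\Big(\max_{w\in W}(-\operatorname{Im}\lambda\cdot wx)\Big)\qquad(\lambda\in\mathfrak a_{\mathbb C},\ x\in V).$$

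*Proof.* For $x\in V$ and small $t>0$, define $\Phi(t)\in\mathbb C^W$ by $\Phi_w(t)=G_\lambda(twx)$. Apply (2) with $\xi=wx$ at the point $twx$, and substitute $\alpha=\pm w\beta$ in the cotangent sum. This gives
$$\Phi_w'=i(\lambda\cdot wx)\Phi_w-\sum_{\beta>0}k_\beta b_\beta(t)(\Phi_w-\Phi_{ws_\beta})+\frac i2\sum_{\alpha>0}k_\alpha(\alpha\cdot wx)\Phi_{s_\alpha w}.\tag{5}$$
Here $b_\beta(t)=\frac{\beta\cdot x}2\cot\frac{t\beta\cdot x}2$, read as $1/t$ when $\beta\cdot x=0$.

The coefficients of this linear system are analytic for $0<t\le1$ and $x\in V$, and entire in $\lambda$. Solve it from a fixed small $t_0$ up to $t=1$, and define $G_\lambda(x)=\Phi_e(1)$. This is the required extension. The identity $\Phi_w(t)=G_\lambda(twx)$ and the identities in (F3) hold for small $x$, and hence on all of $V$ by analyticity.

The operator $\Phi\mapsto(\Phi_w-\Phi_{ws_\beta})_w$ is self-adjoint with spectrum $\{0,2\}$. The last term of (5) has operator norm at most some $c_1$, because $V$ is bounded. With $H=\max_w(-\operatorname{Im}\lambda\cdot wx)$, we obtain
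$$\frac12\frac d{dt}|\Phi|^2\le\Big(H+c_1+2\sum_{\beta>0}k_\beta\, b_\beta(t)^-\Big)|\Phi|^2.$$

If $|\beta\cdot x|\le\pi$, then $b_\beta^-=0$ on $(0,1]$. Otherwise $b_\beta=\frac d{dt}\log|\sin(t\beta\cdot x/2)|$ is negative exactly when $t|\beta\cdot x|>\pi$. In that case
$$\int_0^1b_\beta^-\,dt=-\log|\sin(\beta\cdot x/2)|.$$
Since $|\Phi(0+)|=|W|^{1/2}$, Gronwall's inequality yields
$$|G_\lambda(x)|\le|W|^{1/2}e^{H+c_1}\prod_{\beta>0,\ |\beta\cdot x|>\pi}|\sin(\beta\cdot x/2)|^{-2k_\beta}.$$
Multiplying by $\delta(x)$ proves the bound. ∎

**Lemma 3.** Every $x\in\mathfrak a$ is congruent modulo $\Gamma_0$ to a point of $\overline V\cap\operatorname{conv}(Wx)$. Distinct points of $V$ are not congruent modulo $\Gamma_0$.

*Proof.* Take $y$ of least norm in $(x+\Gamma_0)\cap\operatorname{conv}(Wx)$. If $\alpha\cdot y>2\pi$ for some root $\alpha$, then $y-2\pi\alpha^\vee$ lies strictly between $y$ and $s_\alpha y$. It would belong to the same set and have smaller norm. So $y\in\overline V$.

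For the second claim, recall two facts about the affine Weyl group $W\ltimes\Gamma_0$. Each orbit meets the closed alcove $\overline V\cap\overline{\mathfrak a_+}$ exactly once, and stabilizers are generated by reflections. If $x$ and $x+\gamma$ lie in $V$, with $\gamma\in\Gamma_0$, the first fact gives $x+\gamma=wx$ for some $w\in W$. Every reflecting hyperplane that meets $V$ passes through $0$, so the stabilizer of $x$ lies in $W$. Hence $\gamma=0$. ∎

**Lemma 4.** Let $A$ be a body and let $f\in C(T)$ be supported in $p(A)$. Then $f$ has an entire interpolant $\mathcal F_Af$, linear in $f$, with
$$|\mathcal F_Af(\lambda)|\le c\,\|f\|_\infty\,e^{h_A(\operatorname{Im}\lambda)}.$$
The constant $c$ is independent of $A$ and $f$. If $f$ is $W$-invariant, so is $\mathcal F_Af$.

*Proof.* Let $n_A(x)$ be the number of points in $(x+\Gamma)\cap A\cap V$. Put
$$\mathcal F_Af(\lambda)=\int_{A\cap V}f(p(x))\,\overline{G_{\bar\lambda}(x)}\,\delta(x)\,\frac{dx}{n_A(x)}.\tag{6}$$
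Lemma 2 shows that this function is entire and satisfies the bound. By Lemma 3, $p(A\cap V)$ differs from $p(A)$ by a null set. Since $G_{\tilde\mu}=E_\mu$ is $\Gamma$-periodic, $\mathcal F_Af(\tilde\mu)=\hat f(\mu)$. If $f$ is invariant, we may average the kernel over $W$ in $x$ and use (F3). ∎

## 5. Proof of Theorem B(1)

Lemma 4 gives no decay in $\lambda$, and integration by parts in (6) produces boundary terms. We therefore construct a different interpolant.

Let $\|x\|_C=\inf\{t>0:x\in tC\}$, and define
$$\sigma(p(x))=\min_{\gamma\in\Gamma}\|x+\gamma\|_C.$$
The function $\sigma$ is Lipschitz and $W$-invariant on $T$. We have $\{\sigma\le s\}=p(sC)$ and $\{\sigma<1\}=p(C^\circ)$.

**Lemma 5.** For $f\in\mathcal D_C$, every multi-index $\beta$ and every $N\ge1$,
$$|\partial^\beta f|\le c_{\beta,N}\,\|f\|_{C^{|\beta|+N}}\,\big((1-\sigma)^+\big)^N.$$

*Proof.* If $\sigma<1$ everywhere, this follows from compactness. Otherwise put
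$$\kappa_\gamma(x)=\|x+\gamma\|_C-1,\qquad Q=\Big(\sum_\gamma(\kappa_\gamma^-)^2\Big)^{1/2},\qquad Z=\{Q=0\}\neq\emptyset.$$
The $\kappa_\gamma$ are convex and uniformly Lipschitz. The sum is locally finite, $Q$ is $\Gamma$-periodic, and $Q\le c\,(1-\sigma\circ p)^+$. The function $f\circ p$ is flat on $Z$. By Taylor's formula it suffices to prove
$$\operatorname{dist}(x,Z)\le c\,Q(x).$$
We use the penalization argument familiar from Ekeland's variational principle.

Suppose the inequality fails. Then there is a bounded sequence $x_j$ with $Q(x_j)<\operatorname{dist}(x_j,Z)/j$. Let $y_j$ minimize $Q(y)+|y-x_j|/j$ over $\mathfrak a$. Comparison with $y=x_j$ gives $|y_j-x_j|<\operatorname{dist}(x_j,Z)$. So the $y_j$ are bounded, $Q(y_j)>0$, and $Q(y_j)\to0$. Minimality also gives
$$Q(y_j+v)\ge Q(y_j)-|v|/j\qquad(v\in\mathfrak a).$$

Only finitely many $\gamma$ contribute to $Q$ near the $y_j$. For these, choose a subgradient $\xi_{\gamma j}$ of $\kappa_\gamma$ at $y_j$, and put $a_{\gamma j}=\kappa_\gamma(y_j)^-/Q(y_j)$. Convexity gives $\kappa_\gamma(y_j+v)^-\le(\kappa_\gamma(y_j)+\xi_{\gamma j}\cdot v)^-$. Since $s\mapsto(s^-)^2$ is $C^1$,
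$$Q(y_j+v)\le Q(y_j)-\sum_\gamma a_{\gamma j}\,\xi_{\gamma j}\cdot v+o(|v|).$$
The last two displays imply $|\sum_\gamma a_{\gamma j}\xi_{\gamma j}|\le1/j$.

Pass to a subsequence along which $y_j\to y\in Z$, $a_{\gamma j}\to a_\gamma$ and $\xi_{\gamma j}\to\xi_\gamma$. Then $a_\gamma\ge0$, $\sum a_\gamma^2=1$ and $\sum a_\gamma\xi_\gamma=0$. Also, $\xi_\gamma$ is a subgradient of $\kappa_\gamma$ at $y$. Therefore
$$\sum_\gamma a_\gamma\kappa_\gamma(z)\ge\sum_\gamma a_\gamma\kappa_\gamma(y)\ge0\qquad\text{for all }z.$$
But for large $j$ we have $\kappa_\gamma(y_j)<0$ whenever $a_\gamma>0$. Taking $z=y_j$ gives a contradiction. ∎

Now let $f\in\mathcal D_C$. The following construction is in the spirit of Dixmier–Malliavin factorization.

**Step 1: decomposition in space.** For $j\ge1$, convolve the indicator of $\{\sigma\le1-\frac32\,2^{-j}\}$ with a radial mollifier of radius $c2^{-j}$, where $c$ is small. This gives a $W$-invariant $\chi_j\in C^\infty(T)$ with
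$$\chi_j=1\text{ on }\{\sigma\le1-2^{1-j}\},\qquad\operatorname{supp}\chi_j\subset\{\sigma\le1-2^{-j}\},\qquad\|\chi_j\|_{C^N}=O(2^{jN}).$$
Put $\chi_0=0$ and $f_j=(\chi_j-\chi_{j-1})f$. By Lemma 5 and Leibniz's rule, $\|(1-\chi_j)f\|_{C^N}=O(2^{-jL})$ for all $N$ and $L$. Hence
$$f=\sum_{j\ge1}f_j,\qquad\operatorname{supp}f_j\subset p\big((1-2^{-j})C\big),\qquad\|f_j\|_{C^N}=O(2^{-jL}).\tag{7}$$

**Step 2: decomposition in frequency.** Let $m$ be the square of the Euclidean transform of a smooth radial probability density supported in $\frac12C$. Then $m\in \mathrm{PW}_C$ is $W$-invariant, $m(0)=1$, and $0\le m\le1$ on $\mathfrak a$. Put
$$m_l(\lambda)=m(2^{-l}\lambda),\qquad q_{jl}=\prod_{j<i<l}(1-m_i)\quad(1\le j<l).$$
Then $q_{jl}\in \mathrm{PW}^*_{(2^{-j}-2^{1-l})C}$. For $\lambda\in\mathfrak a$ and $N\ge0$ we claim that
$$0\le q_{jl}(\lambda)\le c_N\,2^{(j-l)N}(1+|\lambda|)^N.\tag{8}$$
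If $l-j\le N$, this follows from $q_{jl}\le1$. Otherwise apply $1-m_i(\lambda)\le c2^{-i}|\lambda|$ to the last $N$ factors, and bound the others by $1$.

Since $q_{j,j+1}=1$ and $m_lq_{jl}=q_{jl}-q_{j,l+1}$, it follows that
$$\sum_{l>j}m_l\,q_{jl}=1\quad\text{on }\mathfrak a.\tag{9}$$

**Step 3: the interpolant.** For $l\ge2$ put
$$v_l=\sum_{j<l}q_{jl}(D)f_j,\qquad C_l=(1-2^{1-l})C.$$
By Lemma 1 and (7), $v_l$ is supported in $p(C_l)$. By (3), (7) and (8), for every $N$,
$$\|v_l\|_\infty\le c_N2^{-lN}\sum_j2^{jN}\|f_j\|_{C^{N+N_0}}=O(2^{-lN}).$$
Define
$$\varphi=\sum_{l\ge2}m_l\,\mathcal F_{C_l}v_l.$$
We have $|m_l(\lambda)|\le c_N2^{lN}(1+|\lambda|)^{-N}e^{2^{-l}h_C(\operatorname{Im}\lambda)}$. By Lemma 4, the $l$-th term of the series is therefore at most
$$c_N\,2^{lN}\|v_l\|_\infty\,(1+|\lambda|)^{-N}e^{h_C(\operatorname{Im}\lambda)}.$$
So the series converges in $\mathrm{PW}_C$. By (9) and absolute convergence,
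$$\varphi(\tilde\mu)=\sum_j\sum_{l>j}m_l(\tilde\mu)\,q_{jl}(\tilde\mu)\,\hat f_j(\mu)=\sum_j\hat f_j(\mu)=\hat f(\mu).$$
Every step is linear and preserves $W$-invariance. Each implied constant is bounded by a multiple of some $C^N$ norm of $f$, so $f\mapsto\varphi$ is continuous. ∎

## 6. Proof of Theorem B(3)

The next lemma replaces the use of Carlson's theorem in [OS1]. Its Gaussian localization is suggested by the microlocal form of Holmgren's theorem [Hö, §8.5].

**Lemma 6.** Let $A$ be compact and convex, with $p$ injective on $A$. If $\varphi\in \mathrm{PW}^*_A$ vanishes on $\rho+(\Lambda\cap\mathfrak a_+)$, then $\varphi=0$.

*Proof.* Translate $\varphi$ by $\rho$, multiply it by the transform of a bump function of small support, and enlarge $A$ slightly. We may then assume that $\varphi$ is the transform of a smooth $g$ supported in $A$, and that $\varphi=0$ on $\Lambda\cap\mathfrak a_+$.

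Choose $\varepsilon>0$ with $\operatorname{dist}(A,A+\gamma)\ge2\varepsilon$ for all $\gamma\in\Gamma\setminus\{0\}$. For $t\ge1$, let $\theta_t$ be the convolution of the indicator of $A+\varepsilon B$ with $(t/2\pi)^{n/2}e^{-t|x|^2/2}$. Its Euclidean transform $\Theta_t$ satisfies $|\Theta_t(\eta)|\le c\,e^{-|\eta|^2/2t}$ on $\mathfrak a$. Gaussian tail bounds give, for some $c'>0$,
$$\sup_A|1-\theta_t|+\sum_{\gamma\ne0}\sup_{A+\gamma}\theta_t=O(e^{-c't}).$$

Fix $\xi\in\mathfrak a_+$. Multiply Poisson's formula
$$\sum_\gamma g(x-\gamma)=\frac1{\operatorname{vol}T}\sum_{\mu\in\Lambda}\varphi(\mu)e^{i\mu\cdot x}$$
by $\theta_t(x)e^{-it\xi\cdot x}$ and integrate over $\mathfrak a$. This gives
$$\varphi(t\xi)+O(e^{-c't})=\frac1{\operatorname{vol}T}\sum_{\mu\in\Lambda\setminus\mathfrak a_+}\varphi(\mu)\,\Theta_t(t\xi-\mu).$$
In the sum, $|t\xi-\mu|\ge t\operatorname{dist}(\xi,\mathfrak a\setminus\mathfrak a_+)$, and $\sum|\varphi(\mu)|<\infty$. Hence $\varphi(t\xi)$ decays exponentially as $t\to+\infty$.

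For large $a$, the entire function $F(z)=e^{iaz}\varphi(z\xi)$ is bounded in the closed upper half-plane. We have just shown that
$$\int_{\mathbb R}\frac{\log|F(t)|}{1+t^2}\,dt=-\infty.$$
For a bounded holomorphic function this forces $F=0$. Thus $\varphi$ vanishes on $\mathfrak a_+$, and hence identically. ∎

**Uniqueness.** Suppose $p$ is injective on $C^\circ$. Lemma 3 gives $C^\circ\subset\overline V$, so $C^\circ\subset V$. Let $\varphi\in \mathrm{PW}_C$ interpolate $f$. We show that
$$\varphi(\lambda)=\int_{C^\circ}f(p(x))\,\overline{G_{\bar\lambda}(x)}\,\delta(x)\,dx.\tag{10}$$

Take $\varphi_s$ and $f^{(s)}$ as in §3. Both $\varphi_s$ and $\mathcal F_{sC}f^{(s)}$ lie in $\mathrm{PW}^*_{sC}$ and interpolate $f^{(s)}$. Since $\tilde\mu=\mu+\rho$ for $\mu\in\Lambda\cap\mathfrak a_+$, Lemma 6 shows that they are equal. Moreover $n_{sC}=1$ on $sC$, and $f^{(s)}\circ p$ vanishes on $C^\circ\setminus sC$. So (10) holds for the pair $\varphi_s$, $f^{(s)}$.

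Let $s\to1$. For fixed $\lambda$ the kernel in (10) is bounded, by Lemma 2, so (10) follows. Thus $f$ determines $\varphi$, and the two maps are mutually inverse.

**Non-uniqueness.** Suppose $p$ is not injective on $C^\circ$. There are two cases.

*Case 1: $C\not\subset\overline V$.* Choose $s>1$ so that the body $C'=C\cap s\overline V$ is strictly smaller than $C$. Its interior contains $C^\circ\cap\overline V$. By Lemma 3, $p(C'^\circ)=p(C^\circ)$, so $\mathcal D_{C'}=\mathcal D_C$.

Let $\varphi$ be the Euclidean transform of a nonzero invariant test function supported in $C^\circ\setminus C'$. Then $\varphi\in \mathrm{PW}_C\setminus \mathrm{PW}_{C'}$. By part 2, it interpolates an invariant $f\in\mathcal D_C=\mathcal D_{C'}$. By part 1, $f$ also has an invariant interpolant $\varphi'\in \mathrm{PW}_{C'}$. The difference $\varphi-\varphi'$ is nonzero and vanishes at every $\tilde\mu$.

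*Case 2: $C\subset\overline V$.* For some $\gamma\in\Gamma\setminus\{0\}$, the open set $C^\circ\cap(C^\circ-\gamma)$ is nonempty. Choose $x$ in it with $x+\gamma\notin Wx$. This excludes only finitely many proper affine subspaces. Let $b\ge0$ be a bump function with $b(x)>0$ and sufficiently small support, and put
$$f(y)=\sum_{w\in W}\big(b(wy)-b(wy-\gamma)\big).$$
Then $f\in C_c^\infty(C^\circ)$ is invariant, $f(x)>0$, and the $\Gamma$-periodization of $f$ is zero.

By Lemma 3, $C^\circ$ injects into $\mathfrak a/\Gamma_0$. Part 1, applied to the lattice $\Gamma_0$, gives a nonzero invariant interpolant $\varphi\in \mathrm{PW}_C$ of $f$. For $\mu\in\Lambda$ the function $\overline{E_\mu}\,\delta$ is $\Gamma$-periodic. Hence $\varphi(\tilde\mu)=\int_{\mathfrak a}f\,\overline{E_\mu}\,\delta\,dx=0$.

This completes the proof of Theorem B. ∎

## 7. Proof of Theorem C

Any $\varphi\in \mathrm{PW}_A^*$ interpolates exactly one distribution, namely $\varphi(D)u_0$. By Lemma 1 it is supported in $p(A)$, and it is invariant if $\varphi$ is. Applying this to $A+\varepsilon B$ for every $\varepsilon$ proves the "if" assertion.

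Conversely, let $u$ be supported in $p(A)$ and let $\varepsilon>0$. Let $e_N$ be the inverse Euclidean transform of $(1+|\lambda|^2)^{-N}$. It is a radial fundamental solution of $(1-\Delta)^N$, smooth away from $0$. Multiply $e_N$ by a radial cutoff that equals $1$ near $0$ and is supported in $\varepsilon B$. Let $a\in \mathrm{PW}^*_{\varepsilon B}$ be the transform of the product. Then
$$b=1-(1+\lambda\cdot\lambda)^Na\in \mathrm{PW}_{\varepsilon B},$$
and consequently $a=O((1+|\lambda|)^{-2N})$ on $\mathfrak a$.

For large $N$, both $a(D)u$ and $b(D)u$ are continuous functions, by (F2). By Lemma 1 they are supported in $p(A+\varepsilon B)$. Hence
$$(1+\lambda\cdot\lambda)^N\,\mathcal F_{A+\varepsilon B}\big(a(D)u\big)+\mathcal F_{A+\varepsilon B}\big(b(D)u\big)$$
lies in $\mathrm{PW}^*_{A+\varepsilon B}$ and interpolates $u$. It is invariant if $u$ is.

If $p$ is injective on $A$, it is injective on $A+\varepsilon B$ for small $\varepsilon$. By Lemma 6, the interpolant is then unique and independent of small $\varepsilon$. Its inverse Euclidean transform is supported in $\bigcap_\varepsilon(A+\varepsilon B)=A$. So it lies in $\mathrm{PW}_A^*$. ∎

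## 8. Proof of Theorem A

Write the restricted roots of $M$ as $i\beta$, with $\beta\in\Sigma\subset\mathfrak a$ and multiplicities $m_\beta$. Put
$$R=2\Sigma,\qquad k_{2\beta}=m_\beta/2,\qquad\Gamma=\{x\in\mathfrak a:\operatorname{Exp}x=o\}.$$
We use the following standard facts.

- The lattice $\Gamma$ satisfies (1), and $T$ is identified with $\operatorname{Exp}\mathfrak a$. Each $K$-orbit in $M$ meets $T$ in exactly one $W$-orbit [He1, Ch. VII].
- Restriction is a topological isomorphism $C^\infty(M)^K\to C^\infty(T)^W$ ([Da]; see [OS3, §2]). On invariant functions, the Riemannian measure corresponds to a constant multiple of $\delta\,dx$ [He2, p. 190].
- The spherical functions are indexed by $\Lambda^+$, and $\psi_\mu|_T=P_\mu$ ([He2, Ch. V, §4], [HS]). When $M$ is not simply connected, they are those spherical functions of the universal cover that descend to $M$, which means $\mu\in\Lambda$.

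For invariant $f$ and $\varphi$, the two notions of interpolation therefore agree up to a constant factor, by (F2).

**Distance.** The geodesics from $o$ are the $K$-translates of the curves $\operatorname{Exp}(tx)$ with $x\in\mathfrak a$. The first fact gives
$$d(o,\operatorname{Exp}x)=\min_{\gamma\in\Gamma}|x+\gamma|.$$
So $\operatorname{Exp}(tx)$, $0\le t\le1$, is minimizing exactly when $x$ lies in the Voronoi polytope
$$\Pi=\{x:|x|\le|x+\gamma|\ \ \forall\gamma\in\Gamma\}.$$
It follows that $\operatorname{inj}(M)=\frac12\min_{\gamma\ne0}|\gamma|$.

**The range, (ii) and (iii).** Take $C=rB$ and write $d=d(o,\cdot)$. If $f\in C^\infty(M)^K$ is flat on $\{d\ge r\}$, then $f|_T\in\mathcal D_C$.

Conversely, suppose $f|_T\in\mathcal D_C$. By (7), $f|_T$ is a $C^\infty$ limit of invariant functions compactly supported in $p(C^\circ)$. Their $K$-invariant extensions are compactly supported in $\{d<r\}$ and converge to $f$ in $C^\infty(M)$. So $f$ is flat on $\{d\ge r\}$.

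Parts 1 and 2 of Theorem B now give the first assertion of Theorem A, and (ii). The map $p$ is injective on $C^\circ$ exactly when $r\le\operatorname{inj}(M)$. So part 3 gives the claim about (iii).

**Statement (i).** If $r\notin\mathcal E$, then $\{d\ge r\}$ is the closure of $\{d>r\}$. Every $f\in C_r^\infty(M)^K$ is then flat on $\{d\ge r\}$, so (i) holds.

If $r\in\mathcal E$, take a local maximum $x$ of $d$ with $d(x)=r$. Average over $K$ a nonnegative bump function that is positive at $x$ and has small support. The result lies in $C_r^\infty(M)^K$ and is nonzero at $x$. By the first assertion it has no interpolant in $\mathrm{PW}_r$, so (i) fails.

**The set $\mathcal E$.** Any local maximum of $d$ is $K$-conjugate to $\operatorname{Exp}x$ for some $x\in\Pi$. On $\Pi$ we have $d(\operatorname{Exp}x)^2=|x|^2$, which is strictly convex. So $x$ is a vertex of $\Pi$, and $\mathcal E$ is finite.

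The polytope $\Pi$ contains the closed ball of radius $\operatorname{inj}(M)$, so its vertices have norm at least $\operatorname{inj}(M)$. At a boundary point of $\Pi$ that lies on this ball, the supporting hyperplane is unique. Such a point is not a vertex when $n\ge2$. When $n=1$, $\operatorname{inj}(M)$ is the maximum of $d$, so it lies in $\mathcal E$. ∎

By duality, the restriction isomorphism identifies $K$-invariant distributions on $M$ with $W$-invariant distributions on $T$, compatibly with supports. Theorem C therefore gives the Paley–Wiener theorem of [OS3] for all $r<\operatorname{inj}(M)$. By Theorem A, its uniqueness assertion fails for every $r>\operatorname{inj}(M)$.
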